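\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Frame and hypersurface dependence of cosmological perturbations to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine how the gauge invariant action for scalar and tensor perturbations of a non-minimally coupled scalar field depends on the hypersurface and on the conformal frame. The result holds to all orders in perturbation theory, without slow-roll, decoupling or gradient approximations. One energy density, fixed by an explicit recursion, gives the Hamiltonian on every hypersurface and generates the canonical transformation between any two of them. The corresponding actions are equal off shell up to a temporal boundary term, which we find to all orders. At third order this term is exactly the discrepancy left open by Prokopec and Weenink, and it is non-zero whenever the hypersurfaces differ. In the Lagrangian formulation a term quadratic in the equations of motion also appears, starting at fourth order. The relation between uniform curvature perturbations in the Jordan and Einstein frames follows as a special case. We give the Hamiltonian, the generator and the boundary term through fourth order, including gravitons, and extend the general result to any number of scalar fields.
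}
\maketitle

\section{Introduction}

A cosmological perturbation acquires a physical meaning once we say on which hypersurface it is measured \cite{Bardeen}. During inflation the usual choices are hypersurfaces of uniform field and of uniform curvature. The resulting variables are proportional at linear order. At higher order they are non-linearly related, and their actions look very different.

Maldacena \cite{Maldacena} computed both cubic actions and the second order relation between the variables. Scalar interactions at fourth order were studied in Refs.~\cite{SLS,JS}, and the role of temporal boundary terms was clarified in Refs.~\cite{AT,BRS,Rigopoulos,PW12}. The complete cubic boundary terms for a minimally coupled field are given in Ref.~\cite{NSW}. Hamiltonian treatments have reached third order \cite{DS,BP,GHP}, with some quartic terms in Ref.~\cite{BP}. Boundary terms remain important in discussions of loop corrections and decoherence \cite{BP,LYZ}.

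A non-minimal coupling adds a second choice, that of the conformal frame. Perturbations on uniform field hypersurfaces are frame independent, at linear order \cite{MS} and beyond \cite{CY,Gong}. Those on uniform curvature hypersurfaces are not. Prokopec and Weenink \cite{PW} derived the cubic scalar-graviton actions on both hypersurfaces in the Jordan frame. They showed that a second order change of variables relates the bulk terms, between hypersurfaces as well as between frames. They also found that it fails to relate the boundary terms, and suggested that total derivatives omitted earlier in the calculation would restore the agreement.

Less is known to all orders. The inflaton Hamiltonian and the change of clock are known in the decoupling limit \cite{FN,FG}, which omits gravitons and the gravitational constraints. On long wavelengths there is the $\delta N$ formula \cite{LMS}, and on the uniform field hypersurface there is a square-root form of the Hamiltonian \cite{Kaya}. On general grounds, different gauge fixings are related by some canonical transformation \cite{DT,Thiemann}.

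In this work we construct that transformation for the full theory, together with its effect on the action. The method adapts the many-fingered time formalism of Kucha\v{r} \cite{Kuchar}. What is new, to our knowledge, is the explicit all-orders generator for a class of hypersurfaces that includes the uniform curvature hypersurfaces of all frames, the resulting off-shell identities between the actions, and their fourth order form. The identities settle the boundary term problem of Ref.~\cite{PW}. Section \ref{sec:model} introduces the model. Section \ref{sec:action} derives the actions and their relation, and section \ref{sec:frames} applies the result to frame transformations. The appendices contain expansions and a comparison with known cubic results.

\section{The model}
\label{sec:model}

We start from the Jordan frame action, with reduced Planck mass equal to one,
\begin{equation}
S=\frac12\int d^4x\sqrt{-g_J}\left\{F(\Phi)R_J-g_J^{\mu\nu}\partial_\mu\Phi\partial_\nu\Phi-2V_J(\Phi)\right\}+S_{\rm GHY}\,,\qquad F>0\,.
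\label{action}
\end{equation}
The Gibbons-Hawking-York term $S_{\rm GHY}$ is the surface term that brings the action to Arnowitt-Deser-Misner (ADM) form \cite{ADM}. It is convenient to label configurations by
\begin{equation}
g_{\mu\nu}=Fg_{J\mu\nu}\,,\qquad
\left(\frac{d\Phi_E}{d\Phi}\right)^2=\frac1F+\frac{3}{2F^2}\left(\frac{dF}{d\Phi}\right)^2,\qquad V=\frac{V_J}{F^2}\,.
\label{conformal}
\end{equation}
In these variables the ADM Lagrangian is that of a minimally coupled field, up to a spatial divergence. Quantities without the label $J$ refer to $g_{\mu\nu}$.

The background is spatially flat, with Hubble rate $H>0$ and a monotonic field $\phi$. (Monotonicity is dropped in section \ref{sec:multi}.) Our time coordinate is $\tau=\ln a$. A prime is the derivative of a background function with respect to its argument, and a dot is the cosmic time derivative $H\,d/d\tau$. We define $\epsilon=-H'/H$ and $\eta=\epsilon'/\epsilon$. The scalar field is traded for $u$ through $\Phi=\phi(u)$, so that the background equations give
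\begin{equation}
\frac12\left(\frac{d\Phi_E}{du}\right)^2=\epsilon(u)\,,\qquad V=\big(3-\epsilon(u)\big)H(u)^2\,.
\end{equation}
Background functions written without an argument are evaluated at $\tau$.

The spatial metric and its momentum are decomposed as
\begin{equation}
h_{ij}=e^{2\rho}\hat g_{ij}\,,\qquad \hat g=e^{\gamma}\,,\qquad
\pi^{ij}=e^{-2\rho}\left(\sigma^{ij}+\tfrac16p_\rho\hat g^{ij}\right),
\end{equation}
where the matrices $\gamma$ and $\Sigma=\sigma\hat g$ are traceless. The momentum conjugate to $\gamma$ is the symmetric traceless matrix $M=\int_0^1d\theta\,e^{\theta\gamma}\Sigma e^{-\theta\gamma}$. Hence, with ${\rm ad}=[\gamma,\cdot\,]$,
\begin{equation}
\Sigma=\frac{\rm ad}{e^{\rm ad}-1}M=M-\tfrac12[\gamma,M]+\tfrac1{12}[\gamma,[\gamma,M]]+\ldots\,.
\label{Sigma}
\end{equation}
The first order action is $S=\int\Theta-\int dt\,d^3x\,(NC+N^iC_i)$, where
\begin{align}
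\Theta&=\int d^3x\,\big(p_\rho\delta\rho+p_u\delta u+\tr(M\delta\gamma)\big)\,,\\
C&=e^{-3\rho}\Big[2\tr\Sigma^2-\frac{p_\rho^2}{12}+\frac{p_u^2}{4\epsilon(u)}\Big]+e^{\rho}\mathcal V+e^{3\rho}V\,,\label{C}\\
C_i&=p_\rho\partial_i\rho-\tfrac13\partial_ip_\rho+p_u\partial_iu+\tr(M\partial_i\gamma)-2\partial_k\Sigma_{ki}\,,\label{Ci}\\
\mathcal V&=-\tfrac12\hat R+2\partial_i(\hat g^{ij}\partial_j\rho)+\hat g^{ij}\big(\partial_i\rho\,\partial_j\rho+\epsilon(u)\partial_iu\,\partial_ju\big)\,,\label{calV}
\end{align}
and $\hat R$ is the Ricci scalar of $\hat g$. We shall use the standard fact that $C$ and $C_i$ are first class and generate deformations of the hypersurface \cite{ADM,Kuchar}.

The spatial coordinates are fixed by $\partial_i\gamma_{ij}=0$. As the scalar variable we take
\begin{equation}
\zeta=\rho-u\,,
\end{equation}
which is the combination familiar from the $\delta N$ formalism \cite{LMS}. The hypersurface at time $\tau$ is specified by an arbitrary local function $f$,
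\begin{equation}
\rho=\tau+f(\zeta,\tau)\,,\qquad f=\kappa(\tau)\zeta+\lambda(\tau)\zeta^2+\ldots\,.
\label{slicing}
\end{equation}
For $f=\zeta$ we have $u=\tau$, which is the uniform field hypersurface. For $f=0$ we have the uniform curvature hypersurface of the Einstein frame. That of the Jordan frame is also of the form \eqref{slicing}, as we show in section \ref{sec:frames}. These conditions fix the coordinates completely in perturbation theory, so the values of $\zeta$ and $\gamma_{ij}$ on the hypersurface $f$ are gauge invariant variables.

Throughout, ``to all orders'' means as a formal power series in the perturbations. As usual for vertices, each order is considered at spatial momenta for which no proper partial sum vanishes. Then $\partial^{-2}$ is unambiguous and spatial divergences integrate to zero. Homogeneous modes are regarded as part of the background.

\section{The gauge invariant action to all orders}
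\label{sec:action}

\subsection{Solving the constraints}
\label{sec:constraints}

We remove the background from the momenta with the long wavelength Hamilton-Jacobi function of Ref.~\cite{SB},
\begin{equation}
p_\rho=-6e^{3\rho}H(u)+p\,,\qquad p_u=2\epsilon(u)e^{3\rho}H(u)-P\,.
\label{shift}
\end{equation}
The background terms drop out of $C_i$. In $C$ they cancel the potential and leave the linear term $-H(u)(P-p)$. We next replace $p$ by a variable $\E$, defined by
\begin{equation}
p=P-\E-\G\,,\qquad \G=2w(\rho)\partial^2\rho+w'(\rho)(\partial\rho)^2\,,\qquad w(\rho)=\frac{e^\rho}{H(\rho)}\,.
\label{defE}
\end{equation}
The Hamiltonian constraint now reads
\begin{equation}
\E=\alpha Q+\beta P^2+U\,,\qquad Q=2\tr\Sigma^2-\frac{p^2}{12}\,,
\label{master}
\end{equation}
with the local functions
\begin{equation}
\alpha=\frac{e^{-3\rho}}{H(u)}\,,\qquad\beta=\frac{\alpha}{4\epsilon(u)}\,,\qquad U=\frac{e^\rho\mathcal V}{H(u)}-\G\,.
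\label{local}
\end{equation}
The only term of $\mathcal V$ linear in the perturbations is $2\partial^2\rho$, and in $U$ it is cancelled by $\G$. The right hand side of Eq.~\eqref{master} therefore starts at second order.

For the momentum constraint we split $M=\Pi+\Lambda$, where $\Pi$ is transverse and traceless (TT) and $\Lambda_{ij}=\partial_i\xi_j+\partial_j\xi_i-\frac23\delta_{ij}\partial_k\xi_k$. Equation \eqref{Ci} becomes
\begin{equation}
2\partial_k\Lambda_{ki}=j_i-\tfrac13\partial_ip\,,\qquad
j_i=P\partial_i\zeta-(\E+\G)\partial_i\rho+\tr(M\partial_i\gamma)-2\partial_k(\Sigma-M)_{ki}\,,
\label{j}
\end{equation}
where $j_i$ also starts at second order. Solving for $\xi_i$ gives
\begin{align}
\Lambda&=\mathbb Lj-\tfrac14Dp\,,\qquad D_{ij}=\partial_i\partial_j\partial^{-2}-\tfrac13\delta_{ij}\,,\nonumber\\
(\mathbb Lj)_{ij}&=\partial^{-2}\Big[\tfrac12(\partial_ij_j+\partial_jj_i)-\tfrac14\big(\delta_{ij}+\partial_i\partial_j\partial^{-2}\big)\partial_kj_k\Big]\,.
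\label{Lambda}
\end{align}
Equations \eqref{master} and \eqref{Lambda} form a recursion. The first gives $\E$ at order $n$ from lower orders, and the second then gives $\Lambda$ at order $n$. Thus the constraints have a unique solution $\E[\zeta,P,\gamma,\Pi,\rho]$, which starts at second order.

We insert Eqs.~\eqref{shift} and \eqref{defE} in $\Theta$. Using $\int\tr(\Lambda\delta\gamma)=0$ and $\delta\int w(\partial\rho)^2=-\int\G\,\delta\rho$, we find
\begin{align}
\Theta&=\int d^3x\,\big(P\delta\zeta+\Pi_{ij}\delta\gamma_{ij}-\E\,\delta\rho\big)+\delta Y\,,\label{normal}\\
Y&=\int d^3x\,\big[-2e^{3\rho}H(u)+w(\rho)(\partial\rho)^2\big]\,.
\end{align}
So $\rho(x)$ acts as a local time and $\E(x)$ as the energy density conjugate to it. No hypersurface has been chosen yet.

\subsection{The action on a general hypersurface}
\label{sec:general}

On the hypersurface \eqref{slicing} we have $\delta\rho=f_\zeta\delta\zeta+(1+\partial_\tau f)d\tau$, where $f_\zeta=\partial f/\partial\zeta$ and $\partial_\tau f$ is taken at fixed $\zeta$. The momentum conjugate to $\zeta$ is therefore
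\begin{equation}
\cP=P-f_\zeta\E\,.
\end{equation}
Substituting $P=\cP+f_\zeta\E$ does not spoil the recursion, since $\E$ is of second order. It simplifies the first two terms of $j_i$ to $\cP\partial_i\zeta-\G\partial_if$.

Let $q=(\zeta,\gamma)$, $\varpi=(\cP,\Pi)$ and $z=(q,\varpi)$, and let a central dot include the spatial integral. With the constraints solved, the ADM action is exactly $S_f+[Y_f]_{\tau_i}^{\tau_e}$, where $\tau_i$ and $\tau_e$ are the initial and final times and
\begin{equation}
S_f[z]=\int_{\tau_i}^{\tau_e}d\tau\,\Big(\varpi\cdot\frac{dq}{d\tau}-\cH_f\Big)\,,\qquad
\cH_f=\int d^3x\,(1+\partial_\tau f)\,\E\,.
\label{Sf}
\end{equation}
No total time derivative has been discarded. The functional $Y_f$ is local and depends on $\zeta$ alone, and we always keep it in the variables of its own hypersurface.

The Lagrangian of $S_f$ is the Legendre transform $L_f$ of $\cH_f$. The sum $L_f+dY_f/d\tau$ is what one obtains by solving for the lapse and shift in the ADM Lagrangian, as in Refs.~\cite{Maldacena,PW}. Indeed, both are the stationary value of the gauge fixed first order action with respect to $N$, $N^i$ and all momenta. Only the order of elimination differs, and the stationary point is unique in perturbation theory.

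\subsection{Uniqueness of the scalar-graviton action}
\label{sec:unique}

Take two functions $f_0$ and $f_1$ and a smooth interpolation $f_s$, for example $f_s=(1-s)f_0+sf_1$. Let $\Gamma$ be the space of ADM data, together with values of $\tau$ and $s$, that satisfy the constraints, $\partial_i\gamma_{ij}=0$ and $\rho=\tau+f_s$. It has coordinates $(z,\tau,s)$. By Eq.~\eqref{normal}, the one-form $\vartheta=\Theta-\delta Y$ on $\Gamma$ is
\begin{equation}
\vartheta=\varpi\cdot\delta q-\cH_s\,d\tau-K_s\,ds\,,\qquad
K_s=\int d^3x\,(\partial_sf_s)\,\E\,.
\label{K}
\end{equation}
Since $\partial_sf_s$ vanishes at $\zeta=0$, the functional $K_s$ starts at third order.

We now show that $d\vartheta$ has a null vector along $s$. Let $X$ be the Hamiltonian vector field of $\int(NC+N^iC_i)$. The constraints are first class, so $X$ is tangent to the constraint surface. There $d\Theta(X,\cdot)$ is a linear combination of $\delta C$ and $\delta C_i$, which vanish on tangent vectors. Both statements remain true when $N$ and $N^i$ depend on the fields. From Eqs.~\eqref{C} and \eqref{Ci},
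\begin{gather}
X\rho=HN+\tfrac13\partial_iN^i+\ldots\,,\qquad Xu=HN+\ldots\,,\nonumber\\
X\gamma_{ij}=\partial_iN^j+\partial_jN^i-\tfrac23\delta_{ij}\partial_kN^k+\ldots\,.
\end{gather}
The dots are linear in $(N,N^i)$ and contain at least one further perturbation. The vector $\mathcal X=\partial_s+X$ is tangent to $\Gamma$ if it also preserves the two coordinate conditions, that is, if
\begin{equation}
\big(\delta_{ij}\partial^2+\tfrac13\partial_i\partial_j\big)N^j+\ldots=0\,,\qquad
HN+\tfrac13(1-\kappa)\partial_iN^i+\ldots=\partial_sf_s\,.
\label{lapse}
\end{equation}
The displayed part of this system is triangular and invertible. Hence it has a unique solution order by order, and the resulting $\mathcal X$ satisfies $i_{\mathcal X}d\vartheta=0$.

We write this equation in the coordinates $(z,\tau,s)$. Its $\delta z$ components say that along $\mathcal X$
\begin{equation}
\frac{dz}{ds}=\{z,K_s\}\,,
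\label{flow}
\end{equation}
and its $d\tau$ component is the zero curvature condition
\begin{equation}
\partial_s\cH_s=\partial_\tau K_s+\{K_s,\cH_s\}\,.
\label{flat}
\end{equation}
Because $K_s$ is at least cubic, each order of the solution of Eq.~\eqref{flow} follows from finitely many iterations. This defines a canonical map $z_1=T(z_0,\tau)=z_0+\mathcal O(z_0^2)$. It is built from hypersurface deformations, so it takes the data induced by a solution on $f_0$ to the data induced by the same solution on $f_1$.

The effect on the action follows from Cartan's formula. The Lie derivative of $\vartheta$ along $\mathcal X$ is $d(i_{\mathcal X}\vartheta)=d\ell_s$, where
\begin{equation}
\ell_s=\varpi\cdot\frac{\delta K_s}{\delta\varpi}-K_s\,.
\end{equation}
Integrating from $s=0$ to $s=1$ gives
\begin{equation}
\varpi_1\cdot\delta q_1-\cH_1d\tau=\varpi_0\cdot\delta q_0-\cH_0d\tau+d\B\,,\qquad
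\B=\int_0^1ds\,\ell_s\big(z(s),\tau\big)\,.
\label{B}
\end{equation}

Neither $T$ nor $\B$ depends on the interpolation. Any two interpolations can be joined by a two-parameter family, and the construction above gives one null vector for each parameter. The commutator of null vectors of a closed two-form is again null. Here it has no component along $\tau$ or the parameters, so it vanishes because $\delta\varpi\wedge\delta q$ is non-degenerate. The two flows thus commute, and $T$ depends only on the end points. Equation \eqref{B} then fixes $d\B$, and $\B=0$ at $z=0$.

We have arrived at our main result. \emph{For any two hypersurfaces of the form \eqref{slicing}, the gauge invariant variables are related by the flow \eqref{flow}. For every path $z_0(\tau)$, on or off shell, and to all orders,}
\begin{equation}
S_1[z_1]=S_0[z_0]+\big[\B\big]_{\tau_i}^{\tau_e}\,,\qquad z_1=T(z_0,\tau)\,,
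\label{main}
\end{equation}
\emph{with $\B$ given by Eq.~\eqref{B}.}

The boundary term has a simple meaning. The quantity $\B+Y_1-Y_0$ is the integral of $\Theta$ along a curve on which the constraints vanish. It is therefore the ADM action of the signed spacetime region between the two hypersurfaces that carry the same label $\tau$. The two actions cover different regions of the same spacetime, so covariance does not require them to be equal.

\subsection{The Lagrangian form}

We now eliminate the momenta. For a path $q_0(\tau)$, let $\varpi_0$ be the momentum that follows from $L_0$, and set $z_1=T(z_0,\tau)$. Then $q_1$ depends only on $q_0$ and its first time derivative. Off shell, however, $\varpi_1$ is not the momentum that follows from $L_1$. The failure is measured by
\begin{equation}
r=\frac{dq_1}{d\tau}-v\,,\qquad v=\frac{\delta\cH_1}{\delta\varpi_1}\,.
\end{equation}
By Eq.~\eqref{B}, $T$ maps Hamilton's equations into each other,
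\begin{equation}
\frac{dz_1}{d\tau}-\{z_1,\cH_1\}=\frac{\delta z_1}{\delta z_0}\cdot\Big(\frac{dz_0}{d\tau}-\{z_0,\cH_0\}\Big)\,.
\end{equation}
With our choice of $\varpi_0$ the last bracket equals $(0,-\delta S_0/\delta q_0)$, where $S_0=\int d\tau L_0$. Hence
\begin{equation}
r=-\frac{\delta q_1}{\delta\varpi_0}\cdot\frac{\delta S_0}{\delta q_0}\,.
\label{r}
\end{equation}
At fixed $z_1$, the difference $\Delta=L_1(q_1,v+r)-\varpi_1\cdot(v+r)+\cH_1$ vanishes at $r=0$ together with its first derivative. Taylor's formula and Eq.~\eqref{B} now give the exact identity
\begin{equation}
L_1[q_1]=L_0[q_0]+\frac{d\B}{d\tau}+\Delta\,,\qquad
\Delta=\int_0^1d\theta\,(1-\theta)\;r\cdot\frac{\delta^2L_1}{\delta v\,\delta v}(q_1,v+\theta r)\cdot r\,.
\label{lagrangian}
\end{equation}
Since $T$ is the identity at linear order, $r$ is of second order. Thus \emph{the two Lagrangians differ by a total derivative and by a term quadratic in the equations of motion, which is absent below fourth order.}

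\subsection{Third order action and boundary terms}
\label{sec:third}

A numerical subscript on $\E$, $Q$, $K$ and similar quantities now denotes the order in $z$. We define
\begin{equation}
\chi=\frac{\partial^{-2}\cP}{2a}\,,\qquad\psi=\chi-\frac{\kappa\zeta}{H}\,,\qquad
\langle A,B\rangle=\partial_i\partial_jA\,\partial_i\partial_jB-\partial^2A\,\partial^2B\,.
\end{equation}
The first step of the recursion gives
\begin{gather}
p_1=2a\partial^2\psi\,,\qquad M_{1,ij}=\Pi_{ij}-\frac a2\big(\partial_i\partial_j-\tfrac13\delta_{ij}\partial^2\big)\psi\,,\nonumber\\
Q_2=2\Pi_{ij}\Pi_{ij}-2a\Pi_{ij}\partial_i\partial_j\psi+\frac{a^2}{2}\langle\psi,\psi\rangle\,.
\label{first}
\end{gather}
With $U_2$ from appendix \ref{app:exp},
\begin{equation}
H\E_2=\frac{Q_2}{a^3}+\frac{\cP^2}{4\epsilon a^3}+\epsilon a(\partial\zeta)^2+\frac a8(\partial\gamma)^2
-2\kappa a\big[\gamma_{ij}\partial_i\partial_j\zeta+\epsilon\,\partial_i(\zeta\partial_i\zeta)\big]\,.
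\label{E2}
\end{equation}
All dependence on $\kappa$ is a spatial divergence. The integral of $\E_2$ is the usual quadratic Hamiltonian, and at linear order $\cP=2\epsilon a^3\dot\zeta$ and $\Pi=a^3\dot\gamma/4$.

The divergences do contribute to the generator $K_3=\partial_s\kappa\int\zeta\E_2$. Its integral from $0$ to $\kappa$ is
\begin{align}
k(\kappa)=\frac1H\int d^3x\,\zeta\bigg\{&\kappa\Big[\mathcal T+\epsilon a(\partial\zeta)^2+\frac a8(\partial\gamma)^2\Big]
+\kappa^3\frac{\langle\zeta,\zeta\rangle}{6aH^2}\nonumber\\
&+\kappa^2\Big[\frac{\Pi_{ij}\partial_i\partial_j\zeta}{a^2H}-\frac{\langle\chi,\zeta\rangle}{2aH}-a\gamma_{ij}\partial_i\partial_j\zeta+\epsilon a(\partial\zeta)^2\Big]\bigg\}\,,
\label{k}
\end{align}
where the terms quadratic in the momenta are
\begin{equation}
\mathcal T=\frac{\cP^2}{4\epsilon a^3}+\frac{2\Pi_{ij}\Pi_{ij}}{a^3}-\frac{2\Pi_{ij}\partial_i\partial_j\chi}{a^2}+\frac{\langle\chi,\chi\rangle}{2a}\,.
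\end{equation}
In terms of the variables at $f=0$, those at $f=\kappa\zeta+\ldots$ are $q+\delta k/\delta\varpi$ to second order:
\begin{align}
\zeta^{(\kappa)}&=\zeta+\frac\kappa H\Big[\zeta\dot\zeta-\tfrac14\partial^{-2}\partial_i\partial_j(\zeta\dot\gamma_{ij})
+\frac{\partial^{-2}}{2a^2}\Big(\langle\zeta,\chi\rangle-\frac{\kappa}{2H}\langle\zeta,\zeta\rangle\Big)\Big]\,,\nonumber\\
\gamma^{(\kappa)}_{ij}&=\gamma_{ij}+\frac\kappa H\Big[\zeta\dot\gamma_{ij}+\frac{2}{a^2}\partial_i\zeta\partial_j\chi-\frac{\kappa}{a^2H}\partial_i\zeta\partial_j\zeta\Big]^{\rm TT}\,.
\label{second}
\end{align}
The cubic boundary term between any two hypersurfaces is $\B_3=b(\kappa_1)-b(\kappa_0)$, where $b=\varpi\cdot\delta k/\delta\varpi-k$:
\begin{align}
b(\kappa)=\frac1H\int d^3x\,\zeta\bigg\{&\kappa\Big[\mathcal T-\epsilon a(\partial\zeta)^2-\frac a8(\partial\gamma)^2\Big]\nonumber\\
&+\kappa^2a\big[\gamma_{ij}\partial_i\partial_j\zeta-\epsilon(\partial\zeta)^2\big]-\kappa^3\frac{\langle\zeta,\zeta\rangle}{6aH^2}\bigg\}\,.
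\label{b}
\end{align}

We can now return to the problem raised in Ref.~\cite{PW}. There $f_0$ is the uniform field hypersurface, with $\kappa_0=1$, and $f_1$ is the uniform curvature hypersurface of the Jordan frame. For the latter we find in section \ref{sec:frames} that $(\kappa_1-1)/H=-\sqrt F/H_J$. The scalar-graviton-graviton part of $\B_3$ is then
\begin{equation}
\B_3\big|_{\zeta\gamma\gamma}=-\int d^3x\,\frac{\zeta}{H_J}\,\frac{a_J^3F}{8}\bigg[\Big(\frac{d\gamma_{ij}}{dt_J}\Big)^2-\frac{(\partial\gamma)^2}{a_J^2}\bigg]\,.
\label{mismatch}
\end{equation}
This is exactly the unexplained term in Eq.~(C.3) of Ref.~\cite{PW}. It is the free graviton Lagrangian multiplied by the time displacement $-\zeta/H_J$ between the hypersurfaces. The scalar-scalar-graviton discrepancy, which was noted there but not evaluated, is
\begin{equation}
\B_3\big|_{\zeta\zeta\gamma}=\frac aH\int d^3x\,\Big[\tfrac12(\kappa_1-1)\dot\gamma_{ij}\partial_i\zeta\partial_j\chi-(\kappa_1^2-1)\gamma_{ij}\partial_i\zeta\partial_j\zeta\Big]\,.
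\label{mismatch2}
\end{equation}
Appendix \ref{app:bdy} gives the comparison in more detail.

Restoring the total derivatives of the quadratic action cannot cancel Eq.~\eqref{mismatch}. They come from the quadratic part of $Y_f$, which contains no graviton, and the transformation \eqref{second} of $\zeta$ has no term quadratic in $\gamma$. No cancellation is needed, since the discrepancy is fully accounted for by Eq.~\eqref{main}.

\subsection{Fourth order action and boundary terms}

The terms $\alpha_n$, $\beta_n$, $\G_n$ and $U_n$ are Taylor coefficients of the local functions \eqref{defE} and \eqref{local}. The non-local ingredients come from the next step of the recursion,
\begin{align}
p_2&=(\kappa-1)\E_2-\G_2\,,\qquad\qquad\Lambda_2=\mathbb Lj_2-\tfrac14Dp_2\,,\nonumber\\
j_{2,i}&=(\cP-\kappa\G_1)\partial_i\zeta+\tr(M_1\partial_i\gamma)+\partial_k[\gamma,M_1]_{ki}\,,\nonumber\\
j_{3,i}&=-(\kappa\G_2+2\lambda\zeta\G_1)\partial_i\zeta+\tr(\Lambda_2\partial_i\gamma)
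+\partial_k\big([\gamma,\Lambda_2]-\tfrac16[\gamma,[\gamma,M_1]]\big)_{ki}\,.
\end{align}
Using Eqs.~\eqref{trace} and \eqref{ibp} of appendix \ref{app:exp} we obtain
\begin{align}
Q_3&=4\tr(M_1\Lambda_2)-\tfrac16p_1p_2\,,\nonumber\\
Q_4&\simeq2\tr\Lambda_2^2-\tfrac1{12}p_2^2+a\,j_{3,i}\partial_i\psi+\tfrac16\tr\big([\gamma,M_1]^2\big)\,,
\end{align}
where $\simeq$ means equality up to a spatial divergence. This suffices, because $Q_4$ is needed only under the integral with a constant coefficient. Equation \eqref{master} gives
\begin{align}
\E_3={}&\alpha_0Q_3+\alpha_1Q_2+\beta_1\cP^2+2\kappa\beta_0\cP\E_2+U_3\,,\nonumber\\
\E_4={}&\alpha_0Q_4+\alpha_1Q_3+\alpha_2Q_2+\beta_2\cP^2+2(\kappa\beta_1+2\lambda\beta_0\zeta)\cP\E_2\nonumber\\
&+\kappa\beta_0\big(\kappa\E_2^2+2\cP\E_3\big)+U_4\,.
\label{E34}
\end{align}
On any hypersurface, the complete cubic and quartic Hamiltonians and the quartic generator are
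\begin{gather}
\cH_3=\int d^3x\,(\E_3+\kappa'\zeta\E_2)\,,\qquad
\cH_4=\int d^3x\,(\E_4+\kappa'\zeta\E_3+\lambda'\zeta^2\E_2)\,,\nonumber\\
K_4=\int d^3x\,\big(\partial_s\kappa\,\zeta\E_3+\partial_s\lambda\,\zeta^2\E_2\big)\,.
\label{H4}
\end{gather}
Iterating Eq.~\eqref{flow} twice, as in the Magnus expansion, gives the third order variables and the fourth order boundary term. With $k_3=k(\kappa_1)-k(\kappa_0)$,
\begin{align}
T(z)&=z+\{z,k_3+k_4\}+\tfrac12\{\{z,k_3\},k_3\}+\mathcal O(z^4)\,,\nonumber\\
k_4&=\int_0^1ds\,K_4(s)+\frac12\int_0^1ds\int_0^sd\tilde s\,\{K_3(s),K_3(\tilde s)\}\,,\nonumber\\
\B_4&=\int_0^1ds\,\ell_4(s)+\int_0^1ds\int_0^sd\tilde s\,\{\ell_3(s),K_3(\tilde s)\}\,.
\label{B4}
\end{align}
For the linear interpolation all integrands are polynomials in $s$ and $\tilde s$.

The last term of Eq.~\eqref{lagrangian} first appears at this order,
\begin{equation}
\Delta_4=a^3H\int d^3x\,\big(\epsilon\,r_\zeta^2+\tfrac18r_{ij}r_{ij}\big)\,,\qquad
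r=-\frac{\delta^2k_3}{\delta\varpi\,\delta\varpi}\cdot\frac{\delta S^{(2)}}{\delta q}\,,
\end{equation}
where $S^{(2)}$ is the quadratic action. For $\kappa_1\neq\kappa_0$ it is quadratic in second time derivatives and contains no third derivatives, so it is not a total derivative. The cubic pattern, in which the change of variables and a boundary term are enough, therefore does not persist off shell in the Lagrangian formulation.

\subsection{Tree level $n$-point functions}

Write the tree level wave function on the hypersurface $f_s$ as $\exp(i\mathcal S_s+iY_s)$. Here $\mathcal S_s[q]$ is the action \eqref{Sf} of the Bunch-Davies solution that ends on $q$ at time $\tau$. We make the usual assumption that this solution is selected by exponential decay at the early end of a rotated time contour, along which background coefficients grow at most as powers. Each order of $T$ is polynomial in $z$, so $T$ preserves this decay and $\B$ vanishes at the early end.

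Equation \eqref{main} then gives $\mathcal S_s[q(s)]=\mathcal S_0[q(0)]+\int_0^sd\tilde s\,\ell_{\tilde s}$. We differentiate with respect to $s$ and use $\varpi=\delta\mathcal S_s/\delta q$ to find
\begin{equation}
\partial_s\mathcal S_s[q]=-K_s\big[q,\delta\mathcal S_s/\delta q\big]\,.
\label{HJ}
\end{equation}
As $K_s$ is at least cubic, the right hand side at order $n$ involves only wave function coefficients of order $n-1$ or less. All tree level coefficients on one hypersurface thus follow from those on another at the same $\tau$, without any time integration. Equation \eqref{HJ} is the form taken here by the Hamilton-Jacobi equation, which was applied to inflationary correlators in Refs.~\cite{Pimentel,PPW}.

\section{Frame independent cosmological perturbations}
\label{sec:frames}

\subsection{The conformal transformation}

Consider an arbitrary frame with metric $e^{-2\omega(u)}g_{\mu\nu}$. The Einstein frame has $\omega=0$ and the Jordan frame has $\omega=\frac12\ln F$. The graviton $\gamma_{ij}$ on a given hypersurface is unaffected by the rescaling, while $\rho$ is replaced by $\rho-\omega(u)$. On the hypersurface $f$, the field and curvature perturbations in this frame are
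\begin{equation}
\varphi=\phi(\tau+y)-\phi(\tau)\,,\qquad
\zeta_\omega=f-\omega(\tau+y)+\omega(\tau)\,,\qquad y=f-\zeta\,.
\label{frameperts}
\end{equation}
Clearly $\zeta_\omega$ is the same for all $\omega$ if and only if $y=0$. This recovers the frame independence of the uniform field variables \cite{CY,Gong}.

The uniform curvature hypersurface of the frame $\omega$ is defined by $\zeta_\omega=0$, that is,
\begin{equation}
\zeta=-y+\omega(\tau+y)-\omega(\tau)\,.
\label{yomega}
\end{equation}
This can be inverted for $y$ whenever $\omega'\neq1$, which is the condition that the Hubble rate of the frame is non-zero. The result $f_\omega=\zeta+y(\zeta,\tau)$ is of the form \eqref{slicing}, with
\begin{equation}
\kappa=-\frac{\omega'}{1-\omega'}\,,\qquad\lambda=\frac{\omega''}{2(1-\omega')^3}\,.
\label{kappaomega}
\end{equation}
In the Jordan frame $a=\sqrt F a_J$, $dt=\sqrt Fdt_J$ and $H_J=\sqrt F(1-\omega')H$. This gives the relation $(\kappa-1)/H=-\sqrt F/H_J$ used in Eq.~\eqref{mismatch}.

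\subsection{Uniform curvature perturbations to all orders}

On the hypersurface $f_\omega$, Eqs.~\eqref{frameperts} and \eqref{yomega} relate $\varphi$ to $\zeta$ by an invertible map without derivatives. Using $\varphi$ in place of $\zeta$ therefore adds no boundary term. For uniform curvature variables a change of frame is just a change of hypersurface, and section \ref{sec:action} applies directly.

We conclude that \emph{the uniform curvature perturbations of any two frames with non-zero Hubble rate are related to all orders by the flow \eqref{flow}. Their actions obey Eqs.~\eqref{main} and \eqref{lagrangian}, and their tree level wave functions obey Eq.~\eqref{HJ}.} Inserting Eq.~\eqref{kappaomega} in Eq.~\eqref{H4} gives the quartic scalar-graviton Hamiltonian on the Jordan frame uniform curvature hypersurface. Since the interpolation is irrelevant, successive changes of frame or hypersurface compose as
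\begin{equation}
T_{20}=T_{21}\circ T_{10}\,,\qquad\B_{20}=\B_{21}\circ T_{10}+\B_{10}\,.
\end{equation}

We can also say exactly where two descriptions begin to differ. Suppose that $f_1-f_0=c\,\zeta^n+\ldots$ with $c\neq0$ and $n\geq1$. For the linear interpolation, $K_s=c\int\zeta^n\E_2$ at lowest order. The part of $\E_2$ quadratic in the graviton does not depend on $f$. So the variables agree through order $n$, and at the next order
\begin{equation}
\gamma_{1,ij}-\gamma_{0,ij}\supset\frac cH\big[\zeta^n\dot\gamma_{ij}\big]^{\rm TT}\,,\qquad
\B\supset\frac cH\int d^3x\,\zeta^n\,\frac{a^3}{8}\Big[\dot\gamma_{ij}\dot\gamma_{ij}-\frac{(\partial\gamma)^2}{a^2}\Big]\,.
\end{equation}
\emph{Between distinct hypersurfaces, the change of variables always involves time derivatives and $\B$ never vanishes identically.} For two frames, Eq.~\eqref{yomega} shows that $n$ is the order of the first non-zero derivative of $\omega_1-\omega_0$. Their uniform curvature variables therefore coincide on a time interval only if the frames differ there by a constant rescaling.

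\subsection{Several fields}
\label{sec:multi}

The results of section \ref{sec:unique} rest only on the form \eqref{normal}, with $\E$ of second order, and on the solvability of Eq.~\eqref{lapse}. Both hold for any number of fields $\Phi^A$, with any non-minimal coupling and a positive definite Einstein frame field metric $G_{AB}$. In Eqs.~\eqref{C}--\eqref{calV} we replace $p_u^2/4\epsilon$ by $\frac12G^{AB}p_Ap_B$, $p_u\partial_iu$ by $p_A\partial_i\Phi^A$, and $\epsilon\,\partial_iu\partial_ju$ by $\frac12G_{AB}\partial_i\Phi^A\partial_j\Phi^B$.

Let $\phi^A(\tau)$, $\bar p_A(\tau)$ and $\bar p_\rho(\tau)$ be a background with $H>0$. Evaluating all background functions at $\rho$, we define $\zeta^A$, $P_A$ and $\E$ by
\begin{equation}
\Phi^A=\phi^A+\zeta^A\,,\qquad p_A=\bar p_A+P_A\,,\qquad
p_\rho=\bar p_\rho-\phi'^AP_A+\bar p_A'\zeta^A-\E-\G\,.
\end{equation}
Then
\begin{equation}
p_\rho\delta\rho+p_A\delta\Phi^A=P_A\delta\zeta^A-(\E+\G)\delta\rho+\delta(\bar p_A\zeta^A)+(\bar p_\rho+\bar p_A\phi'^A)\delta\rho\,.
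\end{equation}
The last two terms are exact, and so is $\int\G\,\delta\rho$. This is again Eq.~\eqref{normal}.

The background equations state that $\partial C/\partial p_\rho=H$, $\partial C/\partial p_A=H\phi'^A$ and $\partial C/\partial\Phi^A=-H\bar p_A'$. The linear part of $C$ is therefore $-H(\E+\G)+2a\partial^2\rho=-H\E$, so $\E$ starts at second order. The momentum constraint is solved for $\Lambda$ with $\mathbb L$ as before. Finally $X\zeta^A=-\frac13\phi'^A\partial_iN^i+\ldots$, so the system \eqref{lapse} remains triangular.

Equations \eqref{flow}--\eqref{main} thus hold for all hypersurfaces $\rho=\tau+f(\zeta^A,\tau)$, with $\cP_A=P_A-\E\,\partial f/\partial\zeta^A$. These include the uniform curvature hypersurfaces of every frame with non-zero Hubble rate. We never divided by a field velocity, so the result also covers a single field passing through $\dot\phi=0$.

\section{Summary and outlook}

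We have related the gauge invariant actions for scalar and tensor perturbations on different hypersurfaces and in different frames, to all orders. The constraints determine one energy density $\E$. Weighted with $1+\partial_\tau f$ it gives the Hamiltonian, and weighted with $\partial_sf$ it generates the change of hypersurface or frame. The phase space actions differ only by the boundary term $\B$. The Lagrangians differ in addition by a term quadratic in the equations of motion.

At third order $\B$ is the discrepancy of Ref.~\cite{PW}, which arises because the two actions end on different hypersurfaces. At fourth order we obtained the Hamiltonian, the generator and the boundary term with all gravitational constraints and gravitons included.

Our results are identities between formal power series, at the classical and tree level. We have not addressed convergence or the backreaction on homogeneous modes. Nor have we proved that loop corrections agree between hypersurfaces. That requires a regularization which respects Eq.~\eqref{flat}, and the non-local terms in $K_s$ may produce ordering corrections like those of Coulomb gauge Yang-Mills theory \cite{CL}. Equations \eqref{H4} and \eqref{B4} provide the vertices and the change of variables needed for a one-loop test.

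\appendix

\section{Conventions and expansions}
\label{app:exp}

Spatial indices on perturbations are contracted with $\delta_{ij}$, and $(\partial\gamma)^2=\partial_k\gamma_{ij}\partial_k\gamma_{ij}$. The Poisson bracket is $\{A,B\}=\frac{\delta A}{\delta q}\cdot\frac{\delta B}{\delta\varpi}-\frac{\delta A}{\delta\varpi}\cdot\frac{\delta B}{\delta q}$, with tensor derivatives projected on their TT part.

No vanishing momentum occurs under an inverse Laplacian. In $\E_n$ these operators act on at most $n-1$ fields, and a Poisson bracket joins two vertices by one line whose momentum is a proper partial sum. The zero mode of $C_i$ is not needed in section \ref{sec:unique}, because the shift that solves Eq.~\eqref{lapse} has no homogeneous part.

Since $\det\hat g=1$,
\begin{equation}
\hat R=-\partial_i\partial_j\hat g^{ij}+\hat g^{ij}\hat\Gamma^k_{il}\hat\Gamma^l_{jk}=-\tfrac14(\partial\gamma)^2+\mathcal O(\gamma^3)\,.
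\end{equation}
With $y=f-\zeta$, $\alpha_0=1/(a^3H)$ and $\beta_0=\alpha_0/4\epsilon$, the local functions are
\begin{align}
\ln(\alpha/\alpha_0)&=-3f+\epsilon y+\tfrac12\epsilon\eta y^2+\ldots\,,\nonumber\\
\ln(\beta/\beta_0)&=\ln(\alpha/\alpha_0)-\eta y-\tfrac12\eta'y^2+\ldots\,,\nonumber\\
\G&=\frac aH\Big[2\partial^2f+(1+\epsilon)\big(2f\partial^2f+(\partial f)^2\big)+\ldots\Big]\,,\nonumber\\
U&=w(\rho)\Big[\frac{H(\rho)}{H(u)}\mathcal V-2\partial^2f-\big(1+\epsilon(\rho)\big)(\partial f)^2\Big]\,.
\end{align}
Using $H(\rho)/H(u)=1-\epsilon\zeta+\ldots$, the last line gives
\begin{equation}
U_2=\frac aH\Big[\tfrac18(\partial\gamma)^2+\epsilon(\partial\zeta)^2-2\kappa\gamma_{ij}\partial_i\partial_j\zeta-2\kappa\epsilon\,\partial_i(\zeta\partial_i\zeta)\Big]\,.
\end{equation}
Equation \eqref{Sigma} implies
\begin{equation}
\tr\Sigma^2=\tr M^2+\tfrac1{12}\tr\big([\gamma,M]^2\big)+\mathcal O(\gamma^4M^2)\,.
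\label{trace}
\end{equation}
For $n\geq2$, Eqs.~\eqref{j} and \eqref{first} and partial integration give
\begin{equation}
4\tr(M_1\Lambda_n)-\tfrac16p_1p_n\simeq2a\,\partial_i\psi\,\partial_k\Lambda_{n,ki}-\tfrac16p_1p_n\simeq a\,j_{n,i}\partial_i\psi\,.
\label{ibp}
\end{equation}

\section{Boundary terms}
\label{app:bdy}

Here we compare with earlier results. At $f=0$, Eqs.~\eqref{E34} and \eqref{ibp} give the cubic Lagrangian per unit cosmic time,
\begin{align}
-H\cH_3=\int d^3x\,\Big\{&\epsilon(\epsilon-\eta)a^3\zeta\dot\zeta^2+\epsilon(\epsilon+\eta)a\zeta(\partial\zeta)^2
-\frac2a\partial^2\chi\,\partial_i\zeta\partial_i\chi+\frac{\epsilon}{2a}\zeta\langle\chi,\chi\rangle\nonumber\\
&+\epsilon a\gamma_{ij}\partial_i\zeta\partial_j\zeta-\frac{\epsilon a}{2}\zeta\dot\gamma_{ij}\partial_i\partial_j\chi
+\frac{1}{4a}\partial^2\gamma_{ij}\partial_i\chi\partial_j\chi\nonumber\\
&+\frac\epsilon8\zeta\big[a^3\dot\gamma_{ij}\dot\gamma_{ij}+a(\partial\gamma)^2\big]-\frac a4\dot\gamma_{ij}\partial_k\gamma_{ij}\partial_k\chi+\frac a2\hat R_3\Big\}\,.
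\end{align}
Since $\zeta\langle\chi,\chi\rangle\simeq\frac12\partial^2\zeta(\partial\chi)^2+\partial^2\chi\,\partial_i\zeta\partial_i\chi$, the terms with scalars are the bulk vertices of Ref.~\cite{NSW}.

On another hypersurface, the third order part of Eq.~\eqref{lagrangian} reads
\begin{equation}
L_3(\kappa)=L_3(0)-\frac{\delta k}{\delta\varpi}\cdot\frac{\delta S^{(2)}}{\delta q}-\frac{dk}{d\tau}\,.
\label{L3}
\end{equation}
When the cubic action is organized in this way, its boundary term is $Y_3-k(\kappa)$. For $f=\zeta$ we have $Y_3=\int[-9a^3H\zeta^3+(1+\epsilon)a\zeta(\partial\zeta)^2/H]$. With $\zeta\langle\zeta,\zeta\rangle\simeq\frac32(\partial\zeta)^2\partial^2\zeta$, the scalar part of $Y_3-k(1)$ becomes
\begin{align}
\int d^3x\,\Big\{&-9a^3H\zeta^3+\frac{a(1-\epsilon)}{H}\zeta(\partial\zeta)^2-\frac{\epsilon a^3}{H}\zeta\dot\zeta^2\nonumber\\
&-\frac{\zeta\langle\chi,\chi\rangle}{2aH}+\frac{\zeta\langle\chi,\zeta\rangle}{2aH^2}-\frac{(\partial\zeta)^2\partial^2\zeta}{4aH^3}\Big\}\,.
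\end{align}
For general $\kappa$ the part of $-k(\kappa)$ with gravitons is
\begin{align}
-\frac{\kappa}{H}\int d^3x\,\Big\{&\frac\zeta8\big[a^3\dot\gamma_{ij}\dot\gamma_{ij}+a(\partial\gamma)^2\big]
+\kappa a\gamma_{ij}\partial_i\zeta\partial_j\zeta\nonumber\\
&+\frac a2\dot\gamma_{ij}\Big(\partial_i\zeta\partial_j\chi-\frac{\kappa}{2H}\partial_i\zeta\partial_j\zeta\Big)\Big\}\,.
\label{kgrav}
\end{align}
At $\kappa=1$ these agree with all the cubic boundary terms of Ref.~\cite{NSW}.

In Jordan frame variables, Eq.~\eqref{kgrav} at $\kappa=1$ gives Eqs.~(C.1) and (C.4) of Ref.~\cite{PW}. At the value \eqref{kappaomega} it gives their Eqs.~(C.2) and (C.5). Two apparent misprints must be corrected for this. The coefficient $4$ in the last term of (C.4) should be $2$, in agreement with Ref.~\cite{NSW}, and $\partial\chi$ in (C.5) should not be divided by $\dot\phi$. The change of variables in the quadratic action adds the boundary term $\varpi\cdot\delta k_3/\delta\varpi$. The remainder in the comparison made in Ref.~\cite{PW} is thus $\varpi\cdot\delta k_3/\delta\varpi-k_3=\B_3$, as stated in Eqs.~\eqref{mismatch} and \eqref{mismatch2}.

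As a check of the fourth order expressions, take $f=\kappa\zeta$ and $s=\kappa$, and keep the terms made of momenta only. Then $j_i=0$, and
\begin{equation}
\cH_3=2\kappa\beta_0\int d^3x\,\cP\E_2\,,\qquad\cH_4=\kappa\beta_0\int d^3x\,\big(\kappa\E_2^2+2\cP\E_3\big)\,.
\end{equation}
In this sector $\partial_\tau K_4=0$, and $\partial_\kappa\E_3$ is the variation of $\E_2$ under $\delta\cP=\E_2$. It follows that
\begin{equation}
\{K_4,\cH_2\}+\{K_3,\cH_3\}=2\beta_0\int d^3x\,\big(\cP\E_3+\kappa\E_2^2+\kappa\cP\,\partial_\kappa\E_3\big)=\partial_\kappa\cH_4\,,
\end{equation}
as required by Eq.~\eqref{flat}.

\end{document}
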